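\documentclass[reqno,11pt]{amsproc}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\St}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareTextFontCommand{\emph}{\bfseries\em}

\begin{document}

\title[Kuramoto Networks with Prescribed Stable Equilibria]
{Kuramoto Networks with \\ Prescribed Stable Equilibria}
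\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which topological spaces arise as the set of all stable
equilibria of the Kuramoto model on a connected graph. Up to phase shift and
reflection, and leaving out the synchronized state, they are exactly the open
semialgebraic subsets of real algebraic sets. In particular, for every compact
manifold~$M$ there is a connected graph whose stable equilibria, up to phase
shift, are the synchronized state and two transversally stable copies of~$M$.
This strengthens a theorem of D.~Sclosa, which prescribes the dimension of one
manifold of stable equilibria. The proof encodes polynomial equations in a
planar linkage, and the linkage in a network of barely stable $4$-cycles
that collapses to synchrony when an equation is violated.
\end{abstract}

\maketitle

\section{Introduction.}
Let~$\G$ be a finite, simple, connected graph on the vertices~$1,\ldots,n$,
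and let~$\N(j)$ be the neighborhood of~$j$. The Kuramoto model on~$\G$ is the system
\begin{equation} \label{eq:main}
	\dot\theta_j = \sum_{k\in\N(j)} \sin(\theta_k-\theta_j),
	\qquad j=1,\ldots,n,
\end{equation}
for phases~$\theta_j\in\T=\R/2\pi\Z$. Stability is meant in the sense of Lyapunov.
The system commutes with the \emph{phase shifts}~$\theta\mapsto\theta+(\alpha,\ldots,\alpha)$
and with the \emph{reflection}~$\theta\mapsto-\theta$.
The \emph{synchronized} states, those with equal phases, are always stable.
We write~$\St(\G)$ for the space of all the other stable equilibria modulo phase shift,
and~$\St(\G)/\pm$ for its quotient by the reflection.

The classical examples of points of~$\St(\G)$ are
isolated~\cite{Wiley2006, DeVille2016, Delabays2017}.
D.~Sclosa~\cite{Sclosa2023} discovered that~$\St(\G)$ can be infinite: for each~$d\geq1$
he constructed a connected graph with a $d$-dimensional manifold of stable equilibria.
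These manifolds are open subsets of tori. They are obtained by rotating subgraphs
that interact only through \emph{balanced} sets of vertices, that is, sets
on which~$\sum e^{i\theta_k}=0$.
Subsequent work bounds the dimension of sets of equilibria in terms of the
graph~\cite{SclosaDiffusion, Nijholt2024} and gives algebraic criteria for this
dimension to be positive~\cite{Harrington2023}. To our knowledge, no earlier
result prescribes the topology of a set of stable equilibria.

Two questions arise. Can stable equilibria form a sphere, a Klein bottle,
or a singular space? Can we prescribe all the stable equilibria of a graph,
and not just some of them? Both are settled by the following classification.

\begin{theorem} \label{thm:main}
For a topological space~$X$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ is homeomorphic to an open semialgebraic subset of a real algebraic set;
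\item $X$ is homeomorphic to~$\St(\G)/\pm$ for some connected graph~$\G$;
\item for some connected graph~$\G$, the space~$\St(\G)$ is the disjoint union
of two open subsets that are homeomorphic to~$X$ and exchanged by the reflection.
\end{enumerate}
\end{theorem}

For instance, an open interval and a figure eight occur. A closed interval does not,
because links of points in real algebraic sets have even Euler
characteristic~\cite{Sullivan1971}. For manifolds we also control the linearization.

\begin{theorem} \label{thm:manifold}
Let~$M$ be a compact smooth $d$-manifold without boundary.
There is a connected graph whose stable equilibria are exactly the synchronized
states and two disjoint submanifolds diffeomorphic to~$M\times\T$.
Along these submanifolds the Jacobian of~\eqref{eq:main} has~$d+1$ zero eigenvalues,
and its remaining eigenvalues are negative.
\end{theorem}

Any choice of~$M$ of dimension~$d-1$ recovers the main theorem of~\cite{Sclosa2023}.
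It is conjectured in~\cite{Sclosa2023} that the equilibria of~\eqref{eq:main} always form
a finite union of manifolds. If the manifolds need not be closed subsets, this follows from
semialgebraic stratification. With compact manifolds, as in the examples worked out
there, it fails.

\begin{corollary} \label{cor:conjecture}
There is a connected graph whose set of equilibria is not a finite union of
compact topological manifolds without boundary.
\end{corollary}

In Section~\ref{sec:structure} we prove that condition~(i) is necessary.
We also show that rational edge weights can be removed without creating stable
equilibria, using a construction of E.~Canale~\cite{Canale2022}.
In Section~\ref{sec:models} we present~$X$ as a set of local minima of a polynomial,
in a way that survives the perturbations made later.

In Section~\ref{sec:linkages} we replace the polynomial by a Hermitian form on a torus.
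The mechanism used there is the reversor of A.~B.~Kempe~\cite{Kempe1876}.
Our guide is the universality theorem of M.~Kapovich and J.~Millson~\cite{Kapovich2002},
by which every compact real algebraic set has a finite disjoint union of copies
that is the moduli space of a planar linkage. In our setting the
superfluous copies can be made unstable.

Section~\ref{sec:cells} is the core of the paper. A Hermitian form has couplings
of arbitrary complex phase, whereas the couplings in~\eqref{eq:main} are attractive.
As in~\cite{Sclosa2023}, we let twisted cycles interact through balanced sets.
The new point is to make these cycles so fragile that an unwanted force destroys one
of them, and then all of them. This removes every unwanted stable equilibrium.

Some questions remain. Our graphs are large and not planar, and we do not know which spaces
occur for planar graphs or for graphs of bounded degree. We also do not know whether the
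double cover~$\St(\G)\to\St(\G)/\pm$, which is trivial in our examples, is always trivial.

\section{The Structure of the Stable Set.} \label{sec:structure}

\subsection{Energy.}
Given symmetric weights~$w_{jk}\geq0$ with connected support, let
\[
	E_w(\theta) = -\sum_{j<k} w_{jk}\cos(\theta_j-\theta_k).
\]
When~$w$ is the adjacency matrix of~$\G$ we write~$E_\G$, and~\eqref{eq:main}
reads~$\dot\theta=-\nabla E_\G$. By~\cite{Absil2006}, the stable equilibria of a real analytic
gradient system are precisely the local minima of its energy.
We call~$u_j=e^{i\theta_j}$ the \emph{value} of the vertex~$j$, and denote
by~$\langle\cdot,\cdot\rangle$ the Euclidean product on~$\C=\R^2$.
We need three elementary facts.
\begin{enumerate}[label=(\alph*)]
\item At a local minimum~$u_j$ points in the direction of~$\sum_k w_{jk}u_k$,
if this sum is not zero. \label{fact:direction}
\item A critical point whose phases lie in an arc shorter than~$\pi$ is synchronized.
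Indeed, the neighbors of a vertex of extreme phase must share that phase. \label{fact:arc}
\item Critical points close to a local minimum are local minima. Indeed, the critical
set is semialgebraic in the coordinates~$u_j$, so there are finitely many critical values,
and nearby critical points have the same energy. \label{fact:open}
\end{enumerate}

\subsection{A Necessary Condition.}
We refer to~\cite{BCR1998} for real algebraic geometry.

\begin{proposition} \label{prop:necessary}
For every connected graph~$\G$, the space~$\St(\G)/\pm$ is homeomorphic to an open
semialgebraic subset of a real algebraic set.
\end{proposition}
\begin{proof}
The Gram matrix~$\gamma_{jk}=\cos(\theta_j-\theta_k)$ identifies~$\T^n$, modulo phase shift
and reflection, with the positive semidefinite matrices of rank at most~$2$ and unit diagonal.
Let~$V$ be the algebraic set of symmetric matrices with rank at most~$2$ and unit diagonal
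such that
\[
	\sum_{k\in\N(j)} (\gamma_{kl}-\gamma_{kj}\gamma_{jl}) = 0
	\qquad\text{for all } j,l.
\]
For a Gram matrix the left-hand side is~$\dot\theta_j\sin(\theta_l-\theta_j)$.
Hence the open subset~$V'\subseteq V$ of matrices with two positive eigenvalues consists of
the Gram matrices of the equilibria whose values do not lie on one line through the origin.
A stable equilibrium whose values lie on such a line is
synchronized~\cite[Section~4]{Sclosa2023}. So~$\St(\G)/\pm$ is a subset of~$V'$.
It is open by~\ref{fact:open}, and semialgebraic by the Tarski--Seidenberg theorem.
\end{proof}

\subsection{Removing Weights.}
The graph in the next proof is the spinning graph of~\cite{Canale2022}, where lifted
equilibria and their linear stability are studied. We need to know in addition
that no other local minima appear. The test vectors we use are standard in the study of
dense networks, see~\cite{Ling2019}.

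\begin{lemma} \label{lem:weights}
Let~$w$ be nonnegative rational weights on~$\{1,\ldots,n\}$ with connected support.
There are a connected graph~$\G$ and a surjection~$\pi$ from its vertices
to~$\{1,\ldots,n\}$ such that~$\theta\mapsto\theta\circ\pi$ is a bijection from the local minima
of~$E_w$ to those of~$E_\G$. This bijection preserves the nullity of the Hessian.
\end{lemma}
\begin{proof}
Scale the weights to be integers. Let~$\Delta=\max_j\sum_k w_{jk}$ and~$N>4(\Delta+1)$.
The vertices of~$\G$ are the pairs~$(j,a)$ with~$a\in\Z/N\Z$, and~$\pi(j,a)=j$.
Each fiber of~$\pi$ is a clique. For~$j<k$ and~$0\leq b<w_{jk}$ we join~$(j,a)$ to~$(k,a+b)$.
On states that are constant on fibers, $E_\G$ equals~$NE_w$ plus a constant,
and~$\nabla E_\G$ is constant on fibers.

Let~$\theta$ be a local minimum of~$E_\G$ and let~$S$ be the sum of the values in one fiber.
Evaluate the Hessian on the two vectors that equal~$\cos\theta$ and~$\sin\theta$ on this fiber
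and vanish elsewhere, and add the results. With~$a,b$ ranging over the fiber, we get
\[
	0\leq \sum_{a,b}\big(\cos(\theta_a-\theta_b)-\cos^2(\theta_a-\theta_b)\big)+N\Delta
	\leq \abs{S}^2-\frac{N^2}{2}+N\Delta .
\]
So~$\abs S\geq N/2$. The values of the neighbors of a vertex in the fiber add up to~$S$,
with an error of at most~$\Delta+1$. By~\ref{fact:direction}, every value in the fiber
makes an angle less than~$\pi/6$ with~$S$.

Now take any state in which each fiber lies in an arc shorter than~$\pi/3$.
Write it as~$\bar\theta+x$, where~$\bar\theta$ is constant on fibers and~$x$ is the deviation
from the mean in each arc. The function~$h(t)=E_\G(\bar\theta+tx)$ satisfies
\[
	h'(0)=0, \qquad h''(t)\geq (N/2-2\Delta)\abs{x}^2 \quad\text{for } 0\leq t\leq1 .
\]
Thus the state is critical only if~$x=0$, and its energy is at least~$E_\G(\bar\theta)$.
This gives the bijection. At a lifted state the Hessian of~$E_\G$ acts as the Hessian of~$E_w$
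on vectors constant on fibers. By the same inequality it is positive definite on their
orthogonal complement.
\end{proof}

\section{Semialgebraic Sets as Sets of Minima.} \label{sec:models}
Our sets of minima are degenerate, so a general perturbation would destroy them.
The following definition isolates the property that will protect them.

\begin{definition} \label{def:model}
A \emph{model} is a pair~$(F,J)$, where~$F$ is a smooth map from a Euclidean space or a flat torus
to~$\R^m$ with compact zero set~$Z$, and~$J$ is a quadratic form on~$\R^m$.
Put~$Q=J\circ F$. Let~$Z^+$ be the set of points of~$Z$ where the Hessian of~$Q$ is positive
semidefinite, and let~$U\subseteq Z^+$ be the set of points of~$Z$ that are local minima of~$Q$.
A point is \emph{$\delta$-critical} if, at that point,
\[
	\abs{DQ\,v}\leq\delta\abs F\big(\abs{DF\,v}+\abs F\abs v\big)
	\qquad\text{for every tangent vector } v.
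\]
The model is \emph{robust} if for some~$0<\delta\leq1$:
\begin{enumerate}[label=(R\arabic*)]
\item every point of~$U$ has a neighborhood on which~$Q\geq\delta\abs F^2$; \label{R1}
\item in some neighborhood of~$Z^+$, all $\delta$-critical points lie in~$Z$. \label{R2}
\end{enumerate}
The model is \emph{polynomial} if~$F$ is a polynomial map on~$\R^k$ and the coefficients
of~$F$ and~$J$ are rational.
\end{definition}

\subsection{Open Subsets of Algebraic Sets.}

\begin{lemma} \label{lem:normal}
Every open semialgebraic subset of a real algebraic set is homeomorphic to a set of the form
\begin{equation} \label{eq:normal}
	X=\{x\in\R^k \mid f(x)=0, \text{ and for every } a\leq m
	\text{ there is } b\leq m' \text{ with } g_{ab}(x)>0\},
\end{equation}
where~$m,m'\geq1$, the polynomials~$f,g_{ab}$ are rational, and~$f^{-1}(0)$ is compact.
\end{lemma}
\begin{proof}
Every closed semialgebraic set is a finite union of sets defined by finitely many
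weak inequalities~\cite[Theorem~2.7.2]{BCR1998}, and several equations can be merged into a sum
of squares. This gives~\eqref{eq:normal} with real coefficients.

Regard the coefficients as parameters. Apply Hardt's triviality
theorem~\cite[Theorem~9.3.2]{BCR1998} over the field of real algebraic numbers, and extend
the result to~$\R$ by the Tarski--Seidenberg principle. The parameter space splits into finitely many
semialgebraic sets, defined over that field, on each of which the homeomorphism type
of~\eqref{eq:normal} is constant. Each nonempty piece has a point with algebraic coordinates.
We may therefore assume that the coefficients are rational polynomials in one real algebraic
number~$\alpha$. Replace~$\alpha$ by a new variable, subject to the minimal polynomial of~$\alpha$
and to two strict rational inequalities that isolate this root.

To obtain compactness, substitute~$x=x'/(1-x'')$ and clear denominators. Then add the
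equation~$\abs{x'}^2+(x'')^2=1$ and the inequality~$1-x''>0$.
\end{proof}

\begin{proposition} \label{prop:polynomial}
Every open semialgebraic subset of a real algebraic set is homeomorphic to the set~$U$
of a robust polynomial model.
\end{proposition}
\begin{proof}
Let~$X$ be as in~\eqref{eq:normal}. Take new variables~$y=(y_0,\ldots,y_{m'})$,
put~$h=4m$, and define
\[
	p(x,y)=\prod_{a=1}^m\sum_{b=1}^{m'}\big(y_b^2+g_{ab}(x)y_0^2\big)^2,
	\qquad q(y)=\abs y^{2h}.
\]
Let~$F=(f,p,q)$ and~$Q=f^2+p^2-q^2$. Then~$Z=f^{-1}(0)\times\{0\}$.
The polynomial~$p$ is homogeneous of degree~$h$ in~$y$. It has a zero with~$y\neq0$ if and only if,
for some~$a$, all the numbers~$g_{ab}(x)$ are nonpositive.

If~$f(x)=0$ and~$x\notin X$, then~$Q=-q^2<0$ on a punctured line through~$(x,0)$,
so this point is not a local minimum. If~$x\in X$, then near~$(x,0)$ the polynomial~$p$ is at least
a positive multiple of~$\abs y^h$. Hence~$q\leq p/2$ and~$Q\geq\abs F^2/4$ in a neighborhood.
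So~$U=X\times\{0\}$, and~\ref{R1} holds with~$\delta=1/4$.

Suppose that~\ref{R2} fails for~$\delta=1/4$. The $\delta$-critical points outside~$Z$ form a
semialgebraic set whose closure meets~$Z$. By the curve selection
lemma~\cite[Proposition~8.1.13]{BCR1998} there is an analytic arc~$\gamma$ with~$\gamma(0)\in Z$
that lies in this set for small~$t>0$. Let the unit vector~$(f_0,p_0,q_0)$ be the limit
of~$F/\abs F$ along the arc, and let~$J_0=f_0^2+p_0^2-q_0^2$.
We test $\delta$-criticality on two vectors, divide by~$\abs F^2$, and let~$t\to0$.

If~$F\circ\gamma$ vanishes to order~$\kappa$, then~$v=t\gamma'(t)$
has~$DF\,v=\kappa F+o(\abs F)$. This gives~$\abs{J_0}\leq1/8$.
The vector~$v=(0,y)$ has~$DF\,v=(0,hp,2hq)$. This gives~$\abs{p_0^2-2q_0^2}\leq1/4$.
Therefore~$q_0^2\leq J_0+1/4\leq3/8$, and~$1=J_0+2q_0^2\leq7/8$, which is absurd.
\end{proof}

\subsection{Compact Manifolds.}
The first half of the next proof is a version over~$\Q$ of the approximation
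argument of J.~Nash~\cite{Nash1952}.

\begin{proposition} \label{prop:nash}
Every compact smooth manifold~$M$ without boundary is diffeomorphic to the set~$U$ of a robust
polynomial model in which~$U$ is a submanifold and~$\ker DF=TU$ along~$U$.
\end{proposition}
\begin{proof}
Embed~$M$ in~$\R^k$ with a compact tubular neighborhood~$W$. For~$x\in W$ let~$n(x)$ be the vector
from the nearest point of~$M$ to~$x$, and let~$A(x)$ be the orthogonal projection onto the normal space
at that point. The section~$n$ of the bundle~$\operatorname{im}A$ vanishes exactly on~$M$,
and it is transverse to zero. Approximate~$n$ and~$A$ in the $C^1$~topology on~$W$ by rational polynomial
maps~$\tilde n$ and~$\tilde A$, with~$\tilde A$ symmetric. Fix an integer~$R>\max_W\abs x$.
In the unknowns~$x$, a symmetric matrix~$\Pi$, and~$r\in\R$, consider the equations
\[
	\Pi^2=\Pi,\qquad \Pi\tilde A(x)=\tilde A(x)\Pi,\qquad \Pi\tilde n(x)=0,\qquad \abs x^2+r^2=R^2.
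\]
Write them as~$f=0$. Their solution set~$V$ is compact.

For~$x\in W$ and~$\Pi$ near~$A(x)$, the first two equations say that~$\Pi$ is the spectral
projection~$\tilde\Pi(x)$ of~$\tilde A(x)$ for the eigenvalues near~$1$.
Their linearization in~$\Pi$ is injective. Indeed, the first forces a variation of~$\Pi$ to be
off-diagonal with respect to~$\tilde\Pi$, and the second then forces it to vanish, since the two
blocks of~$\tilde A$ have disjoint spectra.
The section~$\tilde\Pi\tilde n$ of~$\operatorname{im}\tilde\Pi$ is $C^1$-close to~$n$. So it is transverse
to zero, and its zero set is diffeomorphic to~$M$. Choosing~$r>0$, we obtain an open and closed
subset~$M'\subseteq V$, diffeomorphic to~$M$, along which~$\ker Df=TM'$.

By the Weierstrass theorem some rational polynomial~$g$ is positive on~$M'$ and negative
on~$V\setminus M'$. With one new variable~$y$, let~$F=(f,y,gy)$ and~$Q=\abs f^2+y\cdot gy$.
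Then~$Z=V\times\{0\}$ and~$Z^+=U=M'\times\{0\}$, and~$\ker DF=TU$.
Near~$U$ both~$Q$ and~$\abs F^2$ are comparable to~$\abs v^2$, where~$v$ is the vector from
the nearest point of~$U$. This gives~\ref{R1}. Moreover~$DQ\,v=2Q+O(\abs v^3)$
and~$\abs{DF\,v}=O(\abs v)$, which gives~\ref{R2} for small~$\delta$.
\end{proof}

\section{Linkages and Hermitian Forms.} \label{sec:linkages}
In this section~$z=(z_0,\ldots,z_n)\in\C^{n+1}$, and~$\T^n$ is the set of~$z$ with~$z_0=1$
and~$z_j=e^{i\theta_j}$. A linear equation among the~$z_j$ says that a polygon with given
side lengths closes up, so a system of such equations describes a planar linkage.

\begin{definition}
A linear map~$\ell\colon\C^{n+1}\to\C^r$ is \emph{anchored} if~$0$ is the only vector in its kernel
with~$z_0=0$ and~$\abs{z_j}\in\{0,1\}$ for all~$j$.
A \emph{linear model} is a model~$(\ell|_{\T^n},J)$ where~$\ell$ is an anchored linear map,
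$J$~is a Hermitian form, and the coefficients of both lie in~$\Q(i)$.
\end{definition}

\subsection{Computing Polynomials.}

\begin{lemma} \label{lem:linkage}
For all~$k,\nu\geq1$ there are~$n\geq k$, an anchored linear map~$B$ on~$\C^{n+1}$
with coefficients in~$\Q(i)$, and a neighborhood~$\Omega$ of~$\mathbf 1=(1,\ldots,1)$ in~$\T^n$ such that:
\begin{enumerate}[label=(\roman*)]
\item $x=(\sin2\theta_1,\ldots,\sin2\theta_k)$ and~$\xi=Bz$ are coordinates on~$\Omega$,
centered at~$\mathbf 1$;
\item every rational polynomial in~$x$ of degree at most~$\nu$ agrees on~$\Omega\cap\{\xi=0\}$
with a linear form in~$z$ with coefficients in~$\Q(i)$;
\item for some integer~$K$, every~$z\in\T^n$ with~$Bz=0$ and~$K^2\sum_j\sin^2\theta_j\leq1$
lies in~$\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with~$z_0,\ldots,z_k$ and no equations. A \emph{step} adds two variables~$u,v$ and one
equation~$au+bv=L$, where~$L$ is a linear form in the earlier variables, $a/b\notin\R$,
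and the equation holds at~$\mathbf1$. Near~$\mathbf1$ a step determines the unit numbers~$u,v$ uniquely,
as analytic functions of the earlier variables. The equations~$Bz=0$ will come from
finitely many steps. Then the derivative of~$(x,\xi)$ at~$\mathbf1$ is block triangular with invertible
diagonal blocks, which gives~(i).

Let~$\alpha=1+i$ and~$\beta=1+2i$, and let~$\mathcal C(u_1,u_2,u_3,u_4)$ denote the contraparallelogram
equation
\[
	\alpha u_1+\bar\alpha u_3=\beta u_2+\bar\beta u_4 .
\]
For unit numbers near~$1$ the two sides are positive multiples of~$\sqrt{u_1u_3}$
and~$\sqrt{u_2u_4}$. So the equation implies~$u_1u_3=u_2u_4$.
Given variables~$u,v$, add~$p,q$ with~$\mathcal C(u,v,p,q)$, and then~$r,s$ with~$\mathcal C(v,r,s,p)$.
Both are steps. Multiplying the first equation by~$v/u$ and using~$up=vq$, we
find that~$\mathcal C(v,v^2/u,pv/u,p)$ holds. By uniqueness, $r=v^2/u$ near~$\mathbf1$.

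Composing~$u\mapsto z_0^2/u$ and~$u\mapsto z_j^2/u$ in either order multiplies~$u$ by~$z_j^{\pm2}$.
Starting from~$z_0=1$, we can thus produce variables equal to all the
monomials~$z_1^{2\nu_1}\cdots z_k^{2\nu_k}$ with~$\abs{\nu_j}\leq\nu$.
Since~$x_j=(z_j^2-z_j^{-2})/2i$, this gives~(ii) if~$\Omega$ is small.

Finally, for each variable~$z_j\neq z_0$ introduced so far, make one more step
\begin{equation} \label{eq:anchor}
	(-1+i)u+(3-i)v=z_0+z_j .
\end{equation}
Suppose that~$z_0=0$ and that~$u,v,z_j$ have modulus~$0$ or~$1$. Then~$v=0$
because~$\sqrt{10}>1+\sqrt2$, and consequently~$u=z_j=0$. So~$B$ is anchored.
Suppose instead that~$z_0=1$ and~$u,v,z_j\in\{\pm1\}$. The imaginary part of~\eqref{eq:anchor}
gives~$u=v$, and the real part then gives~$u=z_j=1$. So~$\mathbf1$ is the only zero of~$B$ in~$\T^n$ at
which all~$\sin\theta_j$ vanish, and~(iii) follows by compactness.
\end{proof}

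\subsection{Selecting One Branch.}
The linkage has many configurations outside~$\Omega$. We turn the unwanted ones into saddles.

\begin{proposition} \label{prop:linear}
For every robust polynomial model~$(F,J)$ there are a robust linear model~$(\ell,J')$
and a smooth embedding~$\varphi$ of a neighborhood of~$Z$ into its torus with the following property.
The set~$U'$ of the linear model equals~$\varphi(U)$, and~$\ker D\ell=D\varphi(\ker DF)$ along~$U'$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:linkage} with~$\nu\geq\deg F$. Replacing~$F(x)$ by~$F(x/\rho)$, with~$\rho>0$ rational,
preserves the degree and robustness. Taking~$\rho$ small, we may assume that for~$x\in Z$ the
point with coordinates~$(x,0)$ lies in~$\Omega$ and satisfies~$K^2\sum\sin^2\theta_j<1/4$.
Let~$\hat F$ be a linear map that agrees with~$F(x)$ on~$\Omega\cap\{\xi=0\}$, and extend~$J$ to a Hermitian form.

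Add variables~$z_0',\ldots,z_n'$ and put~$d_j=z_j'-z_j$. The map~$\ell=(Bz,d,\hat F)$ is anchored.
For a small rational~$\mu>0$ define~$J'$ by
\[
	Q'=J'\circ\ell=Q_0+\mu J(\hat F),\qquad
	Q_0=\abs{Bz}^2+\sum_{j=0}^n\abs{d_j}^2+2K\sum_{j=1}^n\Im(\bar d_0d_j).
\]
On the torus write~$z_j'=z_je^{i\omega_j}$. Then
\begin{equation} \label{eq:test}
	Q_0=\abs{Bz}^2+\abs\omega^2+2K\omega_0\sum_{j=1}^n\omega_j\sin\theta_j+O(\abs\omega^3).
\end{equation}
The quadratic form in~$\omega$ is positive semidefinite exactly when~$K^2\sum\sin^2\theta_j\leq1$.
So every zero of~$\ell$ at which the Hessian of~$Q'$ is positive semidefinite lies over~$\Omega$.
There we use the coordinates~$x$ and~$\zeta=(\xi,\omega)$, and we set~$\varphi(x)=(x,0)$.
Since~$Q'(x,0)=\mu Q(x)$, we have~$(Z')^+\subseteq\varphi(Z^+)$ and~$U'\subseteq\varphi(U)$.
The formula for~$\ker D\ell$ is clear in these coordinates.

We now work in a small neighborhood of~$\varphi(Z)$. Neither this neighborhood nor the constants~$C$
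depend on~$\mu$. By~\eqref{eq:test},
\[
	Q_0\geq\abs\zeta^2/3,\qquad \zeta\cdot\partial_\zeta Q_0\geq\abs\zeta^2/2,
	\qquad \abs{\partial_xQ_0}\leq C\abs\zeta^2 .
\]
Moreover, $\ell-(0,0,F(x))$ and its derivative in~$x$ are~$O(\abs\zeta)$.
Let~$\delta$ be the constant of the model~$(F,J)$. Near a point of~$\varphi(U)$, for small~$\mu$,
\[
	Q'\geq\abs\zeta^2/3+\mu\delta\abs F^2-C\mu\abs\zeta(\abs F+\abs\zeta)
	\geq\tfrac12\mu\delta(\abs F^2+\abs\zeta^2)\geq\mu^2\abs\ell^2 .
\]
Hence~$U'=\varphi(U)$, and~\ref{R1} holds with constant~$\mu^2$.

Let~$(x,\zeta)$ be a $\mu^2$-critical point near~$\varphi(Z^+)$. The test vector~$(0,\zeta)$
gives~$\abs\zeta^2/2\leq C\mu(\abs F+\abs\zeta)\abs\zeta$, so~$\abs\zeta\leq C\mu\abs F$.
A test vector~$(v,0)$ then gives
\begin{align*}
	\mu\abs{DQ\,v}
	&\leq\abs{\partial_xQ'\,v}+C\abs\zeta^2\abs v+C\mu\abs\zeta\big(\abs{DF\,v}+\abs F\abs v\big)\\
	&\leq C\mu^2\abs F\big(\abs{DF\,v}+\abs F\abs v\big).
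\end{align*}
If~$C\mu\leq\delta$, the point~$x$ is $\delta$-critical. Then~$F(x)=0$, so~$\zeta=0$ and~$\ell=0$.
This proves~\ref{R2}.
\end{proof}

\section{Fragile Cycles and Prescribed Equilibria.} \label{sec:cells}
Throughout this section~$(\ell,J)$ is a robust linear model, with~$\ell\colon\C^{n+1}\to\C^r$
and with~$Q$, $Z$, $Z^+$, $U$, $\delta$ as in Definition~\ref{def:model}.
We construct a weighted graph that depends on a small rational parameter~$\tau>0$.
Constants~$C$ and implied constants do not depend on~$\tau$.

\subsection{The Network.}
A \emph{cell} has four \emph{ports}, indexed by~$a\in\Z/4\Z$, and four \emph{side vertices}.
Consecutive ports are joined by an edge of weight~$1$. The side vertex~$a$ is joined to the ports~$a$
and~$a+1$ by edges of weight~$\tau^2$. Let~$u_a$ be the values of the ports.
The cell is \emph{synchronized} if the~$u_a$ are equal, and \emph{positively} or
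\emph{negatively twisted} if~$u_a=u_0i^a$ or~$u_a=u_0i^{-a}$ respectively.
A twisted $4$-cycle has zero Hessian~\cite{SclosaDegenerate}, so a twisted cell owes its stability
to the weak side edges alone. To each cell we attach the linear forms
\[
	\sigma=u_0+u_1+u_2+u_3,\qquad e_0=(u_0-u_2)/2,\qquad e_1=(u_1-u_3)/2 .
\]
The ports of a twisted cell are balanced: $\sigma=0$.

Take \emph{working cells} numbered~$0,\ldots,n$, and~$2r$ further cells called \emph{sensors}.
From now on~$u$ denotes the vector of all port values, and~$\Sigma$ the sum of its entries.
Let~$z_j(u)$ be the form~$(e_0-ie_1)/2$ of the working cell~$j$.
If this cell is positively twisted, then~$z_j(u)$ is the value of its port~$0$ and~$z_j(\bar u)=0$.
If it is negatively twisted, then~$z_j(u)=0$ and~$\abs{z_j(\bar u)}=1$. Write
\[
	\ell_p(z(u))=\lambda_{2p-1}(u)+i\lambda_{2p}(u),\qquad p=1,\ldots,r,
\]
where the~$\lambda_q$ are linear forms with rational coefficients.
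They all vanish if and only if~$\ell(z(u))=\ell(z(\bar u))=0$.

Let~$\sigma_q$ be the form~$\sigma$ of the sensor~$q$. For~$a=0,1$ let~$d_{qa}$ be the form~$e_a$ of
that sensor minus the form~$e_a$ of the working cell~$0$. Define
\begin{align*}
	P_0(u)={}&J\big(\ell(z(u))\big)+J\big(\ell(z(\bar u))\big)\\
	&+\sum_{q=1}^{2r}\Big(\abs{d_{q0}}^2+\abs{d_{q1}}^2+\abs{d_{q0}+d_{q1}}^2
	+2\langle\sigma_q,\lambda_q(u)\rangle\Big).
\end{align*}
This Hermitian form is invariant under~$u\mapsto\bar u$, so its matrix~$A$ is real, symmetric and rational.
Choose a rational number~$c$ larger than the absolute values of the entries of~$A$, of the
derivative of~$P_0$ in any port phase, and of the first two derivatives of~$P_0$ along the rotation of
any one cell. Put
\[
	P=P_0-c\abs\Sigma^2,\qquad E_\tau=(\text{sum of the energies of the cells})+\tau^3P .
\]
The term~$\tau^3P$ adds the positive weight~$2\tau^3(c-A_{vv'})$ to each pair of ports~$v,v'$.
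Thus, up to a constant, $E_\tau$ is the energy of a connected graph with nonnegative rational weights.

For~$z\in\T^n$ let~$\iota(z)$ be the following state. The working cell~$j$ has port values~$z_ji^a$,
every sensor has port values~$i^a$, and every side vertex bisects its two neighbors.

\begin{proposition} \label{prop:network}
For small~$\tau$, the non-synchronized local minima of~$E_\tau$ are exactly the phase shifts of the
states~$\iota(z)$ with~$z\in U$ and of their reflections.
The Hessian at such a state has nullity~$1+\dim\ker D\ell(z)$.
\end{proposition}

\subsection{Fragility.}
Near a positively twisted state, we describe the ports of a cell by the value of port~$0$
and by a \emph{deformation}~$s\in\R^4$. Here~$\theta_{a+1}-\theta_a=\pi/2+s_a$, so that~$\sum s_a=0$.
For a negatively twisted state we change the signs of the phases.
If the side vertices bisect their neighbors, the energy of the cell is~$\sum_a\phi(s_a)$, where
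\begin{equation} \label{eq:phi}
\begin{gathered}
	\phi(s)=\sin s-2\tau^2\cos(\pi/4+s/2),\\
	\phi''(s)=-\sin s+\tfrac12\tau^2\cos(\pi/4+s/2),\qquad \kappa:=\phi''(0)=\tau^2/\sqrt8 .
\end{gathered}
\end{equation}
The next lemma shows that a twisted cell has stiffness of order~$\tau^2$, but can bear only
forces of order~$\tau^4$. The strength~$\tau^3$ of the coupling lies between the two.

\begin{lemma} \label{lem:fragile}
Consider a convergent sequence of local minima of~$E_\tau$, with~$\tau\to0$.
In the limit every cell is synchronized or twisted, and for small~$\tau$ all side vertices bisect their
neighbors. For each cell with a twisted limit:
\begin{enumerate}[label=(\roman*)]
\item the derivatives of~$P$ in the phases of its ports tend to zero;
\item its deformation satisfies~$\abs s\leq8\tau\abs{\partial_sP}$ for small~$\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function~$E_\tau$ converges in~$C^2$ to the sum of the energies of the $4$-cycles.
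So in the limit each $4$-cycle is at a critical point with positive semidefinite Hessian.
For the differences~$\beta_a=\theta_{a+1}-\theta_a$, this implies that the numbers~$\sin\beta_a$ are equal
and that~$\cos\beta_a+\cos\beta_b\geq0$ for~$a\neq b$.
If the cosines vanish, the cell is twisted. Otherwise they have a common positive absolute value,
and at most one is negative. Up to order, the differences are then~$(\beta,\beta,\beta,\beta)$
or~$(\beta,\beta,\beta,\pi-\beta)$ with~$\abs\beta<\pi/2$. Their sum is~$0$ modulo~$2\pi$.
This excludes the second case, and gives~$\beta=0$ in the first.
In particular consecutive ports are not antipodal for small~$\tau$, and~\ref{fact:direction}
places the side vertices at the bisectors.

Fix a cell with a twisted limit, so that~$s\to0$. We vary its deformation while keeping the side vertices
at the bisectors. Minimality gives
\begin{equation} \label{eq:second}
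	\sum_a\phi''(s_a)x_a^2\geq-C\tau^3\abs x^2\qquad\text{whenever }\sum_ax_a=0 .
\end{equation}
Take~$x_a=1$, $x_b=-1$ and the other entries zero. We get~$\sin s_a+\sin s_b\leq C\tau^2$,
and therefore~$s_a+s_b\leq C\tau^2$. The complementary pair has the opposite sum,
so~$s_a+s_b=O(\tau^2)$ for all~$a\neq b$. Hence~$s=O(\tau^2)$. By~\eqref{eq:phi},
\[
	\phi''(s_a)=\kappa-s_a+O(\tau^4),\qquad
	\phi'(s_a)-\phi'(0)=\kappa s_a-s_a^2/2+O(\tau^4\abs{s_a}).
\]
The derivative of the energy of the cell in the phase of port~$a$ is
$\pm(\phi'(s_{a-1})-\phi'(s_a))=O(\tau^4)$. It cancels the derivative of~$\tau^3P$, which proves~(i).

The same expansions, together with~$\sum s_a=0$ and~\eqref{eq:second} for~$x=s$, give
\[
	\sum_a\phi'(s_a)s_a
	=\frac\kappa2\abs s^2+\frac12\sum_a\phi''(s_a)s_a^2+O(\tau^4\abs s^2)
	\geq\frac{\tau^2}8\abs s^2 .
\]
At a critical point the left-hand side equals~$-\tau^3s\cdot\partial_sP$. This proves~(ii).
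\end{proof}

\subsection{The Stable Equilibria of the Network.}
Near~$\iota(\T^n)$ we use the following coordinates on the ports, modulo phase shift.
Port~$0$ of the working cell~$j$ has value~$z_j$, with~$z_0=1$. Port~$0$ of the sensor~$q$ has
value~$e^{it_q}$. The vector~$s$ collects the deformations of all cells, and~$\zeta=(s,t)$.
Direct substitution gives
\begin{equation} \label{eq:undeformed}
	P=Q(z)+\sum_q(8-8\cos t_q)\qquad\text{if } s=0 .
\end{equation}
The function~$P$ is a quadratic form in the~$\lambda_q$, $d_{qa}$, $\sigma_q$ and~$\Sigma$.
At~$\zeta=0$ each~$\lambda_q$ is a constant multiple of a component of~$\ell(z)$, and the other forms vanish.
Consequently, for small~$\zeta$ and every tangent vector~$v$ to~$\T^n$,
\begin{align}
	\abs{\partial_\zeta P}&\leq C(\abs{\ell}+\abs\zeta), \label{eq:fast}\\
	\abs{\partial_zP\,v-DQ\,v}&\leq C\abs\zeta\big(\abs{D\ell\,v}+(\abs\ell+\abs\zeta)\abs v\big),
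	\label{eq:slow}
\end{align}
where~$\ell$, $D\ell$ and~$DQ$ are evaluated at~$z$.

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let~$z^0\in U$. For~$(z,\zeta)$ close to~$(z^0,0)$ we have~$Q\geq\delta\abs\ell^2$ by~\ref{R1}.
Also, the energy of the cells exceeds its value at~$s=0$ by at least~$\kappa\abs s^2/4$.
With the side vertices at the bisectors, \eqref{eq:undeformed} and~\eqref{eq:fast} give
\begin{align*}
	E_\tau-E_\tau(\iota(z^0))
	&\geq\tau^3\Big(\frac{\abs s^2}{12\tau}+\delta\abs\ell^2+3\abs t^2-C\abs s(\abs\ell+\abs\zeta)\Big)\\
	&\geq\tfrac12\tau^3\delta\big(\abs\ell^2+\abs\zeta^2\big).
\end{align*}
The last inequality holds for~$\tau$ below a threshold that does not depend on~$z^0$.
The left-hand side is also~$O(\abs\ell^2+\abs\zeta^2)$. Moving the side vertices away from the bisectors adds
a term comparable to the square of the displacement. So~$\iota(z^0)$ is a local minimum.
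The kernel of its Hessian is spanned by the phase shift and~$D\iota(\ker D\ell)$.

It remains to exclude all other local minima. If this fails for arbitrarily small~$\tau$, there is a
convergent sequence of non-synchronized local minima, with~$\tau\to0$, none of which has the stated form.
Let~$u^*$ be the limit of the port values. We apply Lemma~\ref{lem:fragile} and reach a contradiction in
three steps.

\smallskip\noindent\textit{Step 1: every cell of~$u^*$ is twisted.}
Suppose that some cells are synchronized, with port values~$b_1,\ldots,b_m$, and let~$S=\sum b_j$.
Twisted cells are balanced, so~$\Sigma=4S$. Rotating an entire cell changes only the term~$\tau^3P$
of~$E_\tau$. Hence at~$u^*$ the function~$P$ has zero first derivative and nonnegative second derivative
along this rotation. Rotating the $j$-th synchronized cell by~$\omega$ gives
\[
	\abs\Sigma^2=\text{const}+32\Re\big(e^{-i\omega}\,\bar b_j(S-b_j)\big).
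\]
By the choice of~$c$, it follows that~$\abs{\Im(\bar b_jS)}\leq1/32$ and~$\Re(\bar b_jS)\geq31/32$.
In particular~$\abs\Sigma>3$, and every~$b_j$ makes an angle less than~$\pi/4$ with~$S$.

A twisted cell would have a port~$v$ with~$\abs{\Im(\bar u^*_v\Sigma)}\geq\abs\Sigma/\sqrt2>2$.
The derivative of~$c\abs\Sigma^2$ in that phase would exceed~$4c$ in absolute value, so the derivative of~$P$
would not vanish. This contradicts Lemma~\ref{lem:fragile}(i). Therefore all cells are synchronized
in the limit, and for small~$\tau$ all phases lie in an arc shorter than~$\pi$.
By~\ref{fact:arc} the local minimum is synchronized, contrary to our assumption.

\smallskip\noindent\textit{Step 2: up to symmetry, $u^*$ is the port vector of~$\iota(z^*)$ with~$z^*\in Z^+$.}
Applying phase shifts and possibly the reflection, we may assume that port~$0$ of the working cell~$0$ has
value~$1$ along the sequence, and that the limit of this cell is positively twisted.
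Since~$\Sigma=0$ at~$u^*$, Lemma~\ref{lem:fragile}(i) shows that all phase derivatives of~$P_0$ vanish there.

Let~$y_0,y_1,-y_0,-y_1$ be the port values of the sensor~$q$. Then~$y_0\perp y_1$,
$d_{q0}=y_0-1$ and~$d_{q1}=y_1-i$. The Euclidean gradients of~$P_0$ in the ports~$0$ and~$2$ of the sensor
are~$2\lambda_q\pm(2d_{q0}+d_{q1})$, and both must be real multiples of~$y_0$.
Likewise~$2\lambda_q\pm(d_{q0}+2d_{q1})$ are real multiples of~$y_1$.
So~$\lambda_q(u^*)$ is parallel to two orthogonal vectors, and hence it is zero. Moreover
\[
	0=\langle2d_{q0}+d_{q1},y_1\rangle=1-\langle2+i,y_1\rangle,\qquad
	0=\langle d_{q0}+2d_{q1},y_0\rangle=1-\langle1+2i,y_0\rangle .
\]
This gives~$y_0\in\{1,(-3+4i)/5\}$ and~$y_1\in\{i,(4-3i)/5\}$.
The only orthogonal pair among these is~$(y_0,y_1)=(1,i)$.

As all the~$\lambda_q$ vanish, both~$z^*=z(u^*)$ and~$z(\bar u^*)$ lie in~$\ker\ell$.
The entries of~$z(\bar u^*)$ have modulus~$0$ or~$1$, and the entry of index~$0$ is zero.
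Since~$\ell$ is anchored, $z(\bar u^*)=0$. So all working cells are positively twisted and~$z^*\in Z$.
For small~$\tau$ our local minima therefore have coordinates~$(z,\zeta)$, converging to~$(z^*,0)$.
The energies of the cells do not depend on~$z$, so the Hessian of~$P$ in~$z$ is positive semidefinite
at these points. In the limit we obtain~$z^*\in Z^+$.

\smallskip\noindent\textit{Step 3: for small~$\tau$ we have~$\zeta=0$ and~$z\in U$.}
The energies of the cells do not depend on~$t$ either. By~\eqref{eq:undeformed},
\[
	0=\partial_{t_q}P=8\sin t_q+O(\abs s),
\]
so~$\abs\zeta\leq C\abs s$. Lemma~\ref{lem:fragile}(ii) and~\eqref{eq:fast} then
give~$\abs\zeta\leq C\tau(\abs\ell+\abs\zeta)$, and hence~$\abs\zeta\leq C\tau\abs\ell$.
Since~$\partial_zP=0$, inequality~\eqref{eq:slow} becomes
\[
	\abs{DQ\,v}\leq C\tau\abs\ell\big(\abs{D\ell\,v}+\abs\ell\abs v\big).
\]
For small~$\tau$ the point~$z$ is thus $\delta$-critical and close to~$Z^+$.
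By~\ref{R2} we have~$\ell(z)=0$. So~$\zeta=0$, and the local minimum is~$\iota(z)$.
Finally~$E_\tau\circ\iota$ equals~$\tau^3Q$ plus a constant, so~$z$ is a local minimum of~$Q$.
Thus~$z\in U$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies~(ii), and (ii) implies~(i) by Proposition~\ref{prop:necessary}.
Assume~(i). By Propositions~\ref{prop:polynomial} and~\ref{prop:linear}, the space~$X$ is homeomorphic
to the set~$U$ of a robust linear model. Apply Proposition~\ref{prop:network}, and represent each class modulo
phase shift by the state in which port~$0$ of the working cell~$0$ has value~$1$.
The non-synchronized local minima are then~$\iota(U)$ and its reflection.
The map~$\iota$ is a smooth embedding. The two copies are disjoint and relatively open, because port~$1$
of that cell has value~$i$ on one and~$-i$ on the other.
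Lemma~\ref{lem:weights} replaces the weighted graph by a connected graph with the same local minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Repeat the previous proof with Proposition~\ref{prop:nash} in place of Proposition~\ref{prop:polynomial}.
All the maps involved are smooth embeddings, and~$\dim\ker D\ell=d$ along~$U$.
By Proposition~\ref{prop:network} and Lemma~\ref{lem:weights}, the Hessian of~$E_\G$ along the two copies
of~$M\times\T$ is positive semidefinite with nullity~$d+1$. The Jacobian of~\eqref{eq:main} is its negative.
\end{proof}

\subsection{A Singular Example.}
We finish with a component of the set of equilibria that cannot be covered by finitely many
compact manifolds.

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
Apply Theorem~\ref{thm:main}(iii) to
\[
	X=\{x\in\R^5\mid\abs x=1,\ x_1^2+x_2^2=x_3^2+x_4^2\},
\]
which is the suspension of a $2$-torus. We obtain a compact set~$Y\cong X\times\T$ of stable equilibria.
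By~\ref{fact:open} it is open in the set of all equilibria. Removing the two singular circles from~$Y$
leaves a connected $4$-manifold~$Y_0$, which is open and dense in~$Y$.

Suppose that the set of equilibria is a finite union of compact manifolds without boundary.
Then~$Y$ is a finite union of connected ones. One of them, say~$L$, has nonempty interior in~$Y$,
and so it has dimension~$4$. The set~$L\cap Y_0$ is closed in~$Y_0$, and it is open by invariance of domain.
Hence~$L\supseteq Y_0$, and therefore~$L=Y$. But at a singular point~$y$ we
have~$H_3(Y,Y\setminus\{y\})\cong H_1(\T^2)\neq0$, so~$Y$ is not a $4$-manifold.
\end{proof}

\end{document}
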